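\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TR}{\mathcal{T}(\mathbb{R})}
\newcommand{\HH}{\mathcal{H}}

\title{A short proof of the hyperbolic Bochner-Bernstein characterization of Thorin's class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thorin's class is generated from the positive and negative gamma laws by taking convolutions and weak limits. Kloster recently showed that its members are exactly the laws with the hyperbolic Bochner-Bernstein property. This paper gives a short proof of that theorem. The difficult implication is reduced to one identity for the modulus of the characteristic function of a gamma scale mixture, which follows from Fubini's theorem and a scaling argument. Hyperbolically completely monotone densities, Bessel integrals and moment estimates are no longer needed.
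\end{abstract}

\section{Introduction}
Generalized gamma convolutions originate in the work of \citet{Thorin1977a,Thorin1977b} on the infinite divisibility of the Pareto and lognormal laws. Their two-sided counterpart, defined in \citet{Thorin1978}, is known as Thorin's class and is denoted here by $\TR$; the standard reference for both classes is \citet{Bondesson1992}. On the half line, \citet{Bondesson1990} identified the generalized gamma convolutions as the laws whose Laplace transform is hyperbolically completely monotone. \citet{Kloster2026} found the corresponding condition on the whole line.

\begin{definition}\label{def:HBB}
A law on $\R$ with characteristic function $\varphi$ is \emph{hyperbolically Bochner-Bernstein} (HBB) if, for some finite positive measure $\mu$ on $\R^2$,
\begin{equation}\label{eq:HBB}
\varphi(u)\varphi(-w)=\int_{\R^2}e^{\ii(u-w)x-uwy}\,\mu(dx,dy),\qquad u,w>0,
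\end{equation}
the integrals being absolutely convergent.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{theorem}[Kloster]\label{thm:main}
The class $\TR$ consists exactly of the HBB laws.
\end{theorem}

The difficulty lies in showing that a random variable $X$ with an HBB law is in $\TR$. \citet{Kloster2026} approximates $X$ by $\Gamma_nX$, with $\Gamma_n$ an independent gamma variable, and verifies a Pick function criterion for $\Gamma_nX$ in two long steps. The first (Theorem~3.1 there) shows that the HBB property survives multiplication by a variable with a hyperbolically completely monotone density. It uses a measurable family of Bernstein measures and a Bessel integral to construct a measure $\mu$ for the product. The second (Lemma~5.3 there) continues \eqref{eq:HBB} for that measure to complex $u$ and $w$. The integrand then becomes unbounded, so exponential moments have to be established, through a continuation to a strip and an induction over the even moments.

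We need neither step. Theorem~\ref{thm:modulus} below expresses the modulus of the characteristic function of $\Gamma_nX$ in the right half-plane directly through the measure $\mu$ of $X$. It uses \eqref{eq:HBB} only for real $u,w$, and the hypotheses of the Pick criterion can be read off from the formula.

The remaining ingredients are taken from earlier work. The easy implication, the approximation by $\Gamma_nX$, and the idea of checking the criterion through monotonicity of the modulus are all in \citet{Kloster2026}, whose methods build on Chapters~5 and~7 of \citet{Bondesson1992}. The scaling argument of Lemma~\ref{lem:rotation} is a form of the hyperbolic substitution of \citet{Thorin1977b} and \citet{Bondesson1979,Bondesson1992}; its counterpart in Kloster's paper is the fact that $\int_0^\infty e^{-Av-B/v}\,dv/v$ depends only on $AB$. For positive gamma mixtures, \citet{BehmeBondesson2017} and \citet{Sjodin2018} apply such substitutions to a product of two Laplace transforms at real points, and then appeal to Bondesson's characterization. What is new here, to the best of our knowledge, is the identity \eqref{eq:modulus} and the resulting shortcut. Kloster's multiplicative closure theorem has its own applications, and we do not reprove it.

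\section{Preliminaries and Thorin's class}
We write $\HH=\{z\in\mathbb{C}:\Re(z)>0\}$ and note that $z\mapsto1/z$ maps $\HH$ onto itself. Logarithms and powers are principal. The law $\operatorname{Gamma}(\alpha,\lambda)$ has shape $\alpha$ and rate $\lambda$, and a random variable is said to belong to a class when its law does.

\begin{definition}[Thorin's class]\label{def:thorin}
A law is in $\TR$ if its characteristic function can be written as
\begin{equation}\label{eq:thorin}
\varphi(u)=\exp\left(\ii\beta u-\frac{\sigma^2u^2}{2}+\int_{\R\setminus\{0\}}\left[\log\left(\frac{x}{x-\ii u}\right)-\frac{\ii ux}{1+x^2}\right]U(dx)\right),\qquad u\in\R,
\end{equation}
with $\beta\in\R$, $\sigma\ge0$ and a positive measure $U$ on $\R\setminus\{0\}$ satisfying
\begin{equation}\label{eq:integrability}
\int\log(1+x^{-2})\,U(dx)<\infty.
\end{equation}
\end{definition}

Condition \eqref{eq:integrability} is equivalent to the usual two conditions, that $\int(1+x^2)^{-1}U(dx)$ and $\int_{|x|\le1}|\log(x^2)|\,U(dx)$ be finite. We use two classical facts, both of which also enter the original proof.

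The first is the other standard description of $\TR$: among the classes of laws that are closed under convolution and weak limits and include the gamma laws and their reflections, $\TR$ is the smallest \citep[see][and Chapter~7 of the latter]{Thorin1978,Bondesson1992}. We quote it for convenience only, since Remark~\ref{rem:closure} recovers it from our argument.

The second is Nevanlinna's theorem \citep[Chapter~II]{Donoghue1974}. If $P$ is holomorphic on the upper half-plane and $\Im(P)\ge0$, then
\begin{equation}\label{eq:nevanlinna}
P(\zeta)=\beta+\sigma^2\zeta+\int_\R\left(\frac1{x-\zeta}-\frac{x}{1+x^2}\right)U(dx)
\end{equation}
for some $\beta\in\R$, $\sigma\ge0$ and positive measure $U$ on $\R$ with $\int(1+x^2)^{-1}U(dx)<\infty$.

\section{The hyperbolic Bochner-Bernstein property}\label{sec:HBB}
This section collects three elementary facts and then states the key identity. The three facts come from Section~3 of \citet{Kloster2026}; we include their proofs to keep the paper self-contained.

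\begin{example}\label{ex:gamma}
Gamma laws and their reflections are HBB. Indeed, let $\varphi$ be the characteristic function of $tG$, where $G\sim\operatorname{Gamma}(\alpha,1)$ and $t\in\R$. Since $1-\ii tu$ and $1+\ii tw$ lie in $\HH$, their principal powers multiply, and
\[
\varphi(u)\varphi(-w)=\bigl(1-\ii t(u-w)+t^2uw\bigr)^{-\alpha}=\E\left[e^{\ii(u-w)tG-uwt^2G}\right],\qquad u,w>0.
\]
\end{example}

\begin{proposition}\label{prop:coupling}
A law with characteristic function $\varphi$ is HBB if and only if there is a random vector $(Z,Y)$ in $\R\times[0,\infty)$, called a \emph{coupling}, such that
\begin{equation}\label{eq:coupling}
\varphi(u)\overline{\varphi(w)}=\E\left[e^{\ii(u-w)Z-uwY}\right],\qquad u,w>0.
\end{equation}
\end{proposition}
\begin{proof}
Taking $w=u$ in \eqref{eq:HBB} gives $\int e^{-u^2y}\mu(dx,dy)=|\varphi(u)|^2\le1$. Letting $u\to\infty$ shows that $\mu$ vanishes on $\{y<0\}$, and letting $u\downarrow0$ then shows that $\mu$ has mass one. So we may take $(Z,Y)$ with law $\mu$. The converse is immediate.
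\end{proof}

\begin{lemma}\label{lem:closure}
Convolutions and weak limits of HBB laws are HBB.
\end{lemma}
\begin{proof}
For a convolution, add independent couplings. Next, let HBB laws with characteristic functions $\chi_k$ and couplings $(Z_k,Y_k)$ converge weakly to a law with characteristic function $\varphi$. Letting $w\downarrow0$, respectively taking $w=u$, in \eqref{eq:coupling} gives
\[
\E\left[e^{\ii uZ_k}\right]=\chi_k(u)\to\varphi(u),\qquad \E\left[e^{-u^2Y_k}\right]=|\chi_k(u)|^2\to|\varphi(u)|^2,\qquad u>0.
\]
As $\varphi(0+)=1$, the continuity theorems for Fourier and Laplace transforms show that $(Z_k)$ and $(Y_k)$ are tight. A subsequence of $(Z_k,Y_k)$ therefore converges in law on $\R\times[0,\infty)$. The integrand in \eqref{eq:coupling} is bounded and continuous there, so the limit is a coupling for $\varphi$.
\end{proof}

\begin{theorem}\label{thm:modulus}
Let $X$ be HBB with coupling $(Z,Y)$. For an integer $n\ge1$, let $\Gamma_n\sim\operatorname{Gamma}(n,n)$ be independent of $X$ and put $c_n=n^n/(n-1)!$. Then the characteristic function $\varphi_n$ of $\Gamma_nX$ extends holomorphically from $(0,\infty)$ to $\HH$, and for all $z\in\HH$,
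\begin{equation}\label{eq:modulus}
|\varphi_n(z)|^2=c_n^2\,\E\left[\int_0^\infty\!\!\int_0^\infty(uw)^{n-1}e^{-|n-\ii zZ|(u+w)-|z|^2Yuw}\,du\,dw\right].
\end{equation}
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}
We need two lemmas. The first is the known Pick function criterion for $\TR$; compare Theorem~7.1.2 of \citet{Bondesson1992} and Lemma~5.2 of \citet{Kloster2026}. As in those works, the proof amounts to integrating \eqref{eq:nevanlinna}.

\begin{lemma}\label{lem:pick}
Suppose that a characteristic function $\varphi$ extends from $(0,\infty)$ to a zero-free holomorphic function on $\HH$, and that $a\mapsto|\varphi(a+\ii b)|$ is non-increasing on $(0,\infty)$ for each $b\in\R$. Then the corresponding law is in $\TR$.
\end{lemma}
\begin{proof}
We have $\Re(\varphi'/\varphi)=\partial_a\log|\varphi|\le0$ on $\HH$, so \eqref{eq:nevanlinna} applies to $P(\zeta)=-\ii(\varphi'/\varphi)(-\ii\zeta)$. At $\zeta=\ii r$ with $r>0$, it reads
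\begin{equation}\label{eq:logderivative}
\frac{\varphi'(r)}{\varphi(r)}=\ii\beta-\sigma^2r+\int_\R k(r,x)\,U(dx),\qquad k(r,x)=\frac{\ii}{x-\ii r}-\frac{\ii x}{1+x^2}.
\end{equation}
Here $\Re(k(r,x))=-r/(x^2+r^2)$. Integrating real parts over $0<r<1$, with Tonelli's theorem and $\varphi(0+)=1$, gives
\[
\sigma^2+\int_\R\log(1+x^{-2})\,U(dx)=-2\log|\varphi(1)|<\infty,
\]
where the integrand is $+\infty$ at $x=0$. Hence $U(\{0\})=0$ and \eqref{eq:integrability} holds. Now fix $u>0$. For $x\ne0$,
\[
\int_0^u|k(r,x)|\,dr=\int_0^u\frac{\sqrt{1+r^2x^2}\,dr}{(1+x^2)\sqrt{x^2+r^2}}\le(1+u)\frac{\operatorname{asinh}(u/|x|)}{\sqrt{1+x^2}}\le C_u\log(1+x^{-2})
\]
for some constant $C_u$, because the last two expressions are both of order $\log(1/|x|)$ at zero and of order $x^{-2}$ at infinity. By Fubini's theorem we may thus integrate \eqref{eq:logderivative} over $0<r<u$ under the integral sign. This gives \eqref{eq:thorin} for $u>0$, and conjugation gives it for $u<0$.
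\end{proof}

\begin{lemma}\label{lem:rotation}
Fix $n\ge1$. For $A,B\in\HH$ and $y\ge0$, let
\[
I(A,B,y)=\int_0^\infty\!\!\int_0^\infty(uw)^{n-1}e^{-Au-Bw-yuw}\,du\,dw.
\]
Then $I(A,\overline A,y)=I(|A|,|A|,y)$.
\end{lemma}
\begin{proof}
The function $\lambda\mapsto I(|A|\lambda,|A|/\lambda,y)$ is holomorphic on $\HH$, since on each compact subset its integrand is dominated by $(uw)^{n-1}e^{-\delta(u+w)}$ for some $\delta>0$. The substitution $(u,w)\mapsto(u/\lambda,\lambda w)$ shows that it is constant for $\lambda>0$, and hence it is constant on $\HH$. Compare its values at $\lambda=A/|A|$ and $\lambda=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modulus}}
Let $\varphi$ be the characteristic function of $X$. For $z>0$,
\[
\varphi_n(z)=\E[\varphi(z\Gamma_n)]=c_nz^{-n}\int_0^\infty\varphi(u)\,u^{n-1}e^{-nu/z}\,du.
\]
Since $|\varphi|\le1$, the last expression is holomorphic in $z\in\HH$, and it defines the extension. Multiply it by its complex conjugate and insert \eqref{eq:coupling}. With $A=n/z-\ii Z\in\HH$, we obtain
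\begin{align*}
c_n^{-2}|\varphi_n(z)|^2&=|z|^{-2n}\int_0^\infty\!\!\int_0^\infty\varphi(u)\overline{\varphi(w)}\,(uw)^{n-1}e^{-nu/z-nw/\overline z}\,du\,dw\\
&=|z|^{-2n}\,\E\bigl[I(A,\overline A,Y)\bigr]\\
&=|z|^{-2n}\,\E\bigl[I(|A|,|A|,Y)\bigr]\\
&=\E\bigl[I(|zA|,|zA|,|z|^2Y)\bigr].
\end{align*}
The second equality is Fubini's theorem, the integrand being dominated by $(uw)^{n-1}e^{-\Re(n/z)(u+w)}$. The third is Lemma~\ref{lem:rotation}, and the fourth is the substitution $(u,w)\mapsto(|z|u,|z|w)$. As $zA=n-\ii zZ$, this is \eqref{eq:modulus}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
By Example~\ref{ex:gamma} and Lemma~\ref{lem:closure}, the class of HBB laws includes the gamma laws and their reflections and is closed under convolution and weak limits. It therefore contains $\TR$.

Conversely, let $X$ be HBB and let $\varphi_n$ be as in Theorem~\ref{thm:modulus}. The integrand in \eqref{eq:modulus} is strictly positive, so $\varphi_n$ has no zeros in $\HH$. For $z=a+\ii b$, both
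\[
|n-\ii zZ|^2=(n+bZ)^2+a^2Z^2\qquad\text{and}\qquad|z|^2Y=(a^2+b^2)Y
\]
are non-decreasing in $a>0$, so $|\varphi_n(a+\ii b)|$ is non-increasing in $a$. Lemma~\ref{lem:pick} gives $\Gamma_nX\in\TR$. Finally, $\Gamma_n$ has mean $1$ and variance $1/n$, so $\Gamma_nX\to X$ in law and $X\in\TR$.\qed

\begin{remark}\label{rem:closure}
The equivalence of the two descriptions of $\TR$ need not be assumed. Let $\mathcal S$ be the class generated by the gamma laws and their reflections under convolution and weak limits. It contains the constants and the Gaussian laws, by the law of large numbers and the central limit theorem. Hence it contains the laws \eqref{eq:thorin} with $U$ finitely supported, then those with $U$ compactly supported in $\R\setminus\{0\}$ (by discretizing $U$), and then all of them (by dominated convergence). We have also shown that every law in $\mathcal S$ is HBB.

To close the circle, we check that the characteristic function $\varphi$ of an HBB law itself satisfies the hypotheses of Lemma~\ref{lem:pick}. The functions $h_n=-\varphi_n'/\varphi_n$ have non-negative real part on $\HH$, so $|h_n'(z)|\le\Re(h_n(z))/\Re(z)$ by the Schwarz-Pick lemma. Thus
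\[
|h_n(1)|\le\left|\int_1^2h_n(r)\,dr\right|+\int_1^2|h_n'(r)|\,dr\le2\left|\int_1^2h_n(r)\,dr\right|.
\]
Up to sign, the last integral is the increment over $[1,2]$ of a continuous logarithm of $\varphi_n$. It converges, since $\varphi_n\to\varphi$ uniformly on $[1,2]$ and $|\varphi(r)|^2=\E[e^{-r^2Y}]>0$. By Montel's theorem, a subsequence of $(h_n)$ converges locally uniformly on $\HH$ to a holomorphic function $h$ with $\Re(h)\ge0$. Along it, $\varphi_n(z)\to\varphi(1)\exp(-\int_1^zh)$, which is the required extension of $\varphi$.
\end{remark}

\end{document}
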